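# Best-approximation error bounds for rational Krylov updates of non-Hermitian matrix functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beckermann, Cortinovis, Kressner and Schweitzer introduced a rational Krylov method for the low-rank update $f(A+BC^*)-f(A)$. For Hermitian data they bounded its error by the error of best rational approximation of $f$. We prove a best-approximation bound for the same method with arbitrary matrices, poles and analytic functions. Its constant is absolute, and it involves neither $f'$ nor the norm of the update. The bound contains a tail of higher-order approximation errors, and a $3\times3$ example shows that such a tail is necessary. For Markov functions we remove the factor $\|B\|\|C\|$ from the known bound and, for suitable poles, square its convergence factor.

## 1. Setting and known results

Let $A\in\mathbb C^{n\times n}$, $B,C\in\mathbb C^{n\times\ell}$, $D=BC^*$ and $\tilde A=A+D$. Let $E$ be a compact convex set, not a single point, containing the numerical ranges $W(A)$ and $W(\tilde A)$. Throughout, $f$ is holomorphic near $E$. We write $\|\cdot\|$ for the spectral norm and $\|\cdot\|_E$ for the supremum norm on $E$.

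Choose poles $\xi_1,\dots,\xi_m$ in $\Omega=(\mathbb C\cup\{\infty\})\setminus E$, and put $q(z)=\prod_{\xi_j\ne\infty}(z-\xi_j)$. Let $U$ and $V$ be orthonormal bases of the rational Krylov spaces $q(A)^{-1}\mathcal K_m(A,B)$ and $q(A)^{-*}\mathcal K_m(A^*,C)$. With $G=U^*AU$ and $H=V^*\tilde AV$, define $X(f)$ by

$$
f\left(\begin{bmatrix}G&U^*DV\\0&H\end{bmatrix}\right)=\begin{bmatrix}f(G)&X(f)\\0&f(H)\end{bmatrix}.
$$

The method of [2, Algorithm 3] returns $UX(f)V^*$. Its error is

$$
\operatorname{Err}(f)=f(\tilde A)-f(A)-UX(f)V^*.
$$

Let $\Pi_j$ denote the polynomials of degree at most $j$, and set

$$
\mathcal R_k=\Pi_{km}/q^k,\qquad \varepsilon_k(f)=\min_{r\in\mathcal R_k}\|f-r\|_E .
$$

Thus $\varepsilon_1$ is the best approximation error with the poles of the method, and $\varepsilon_k$ allows each pole $k$ times.

Let $\mathbb D$ be the unit disc, $\mathbb T$ the unit circle and $\mathbb D_e=\{|w|>1\}\cup\{\infty\}$. Let $\phi:\Omega\to\mathbb D_e$ be conformal with $\phi(\infty)=\infty$, and let $\psi=\phi^{-1}$. Let $\theta$ be a Blaschke product of degree $m$ with poles $\phi(\xi_j)$, and put $\Theta=\theta\circ\phi$. Then $|\Theta|>1$ in $\Omega$.

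The method is exact on $\mathcal R_1$ [2, Theorem 3.3 and Remark 3.4]:

$$
\operatorname{Err}(r)=0\qquad(r\in\mathcal R_1).\tag{1}
$$

The best convergence results that I know of are the following.

**Hermitian data** [2, Theorem 4.5]. If $A$ and $D$ are Hermitian and the poles are closed under conjugation, then

$$
\|\operatorname{Err}(f)\|\le4\,\varepsilon_1(f).\tag{2}
$$

**Polynomial Krylov spaces** [2, Theorem 4.3]. If all poles are infinite, then

$$
\|\operatorname{Err}(f)\|_F\le2(1+\sqrt2)^2\|D\|_F\min_{p\in\Pi_{m-1}}\|f'-p\|_E.\tag{3}
$$

The authors note that (3) extends to finite poles if $p$ ranges over derivatives of functions in $\mathcal R_1$. They consider that approximation problem too exotic to give practical bounds. An earlier bound [3, Theorem 4.2] uses $f$ instead of $f'$, but on the numerical range of a block matrix, which may contain singularities of $f$.

**Markov functions** [2, Theorem 4.10]. Suppose that $E$ is symmetric about $\mathbb R$ and

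$$
f(z)=\int_\alpha^\beta\frac{d\mu(t)}{z-t},\qquad \mu\ge0,\quad-\infty\le\alpha<\beta<\omega:=\min(E\cap\mathbb R).\tag{4}
$$

With $\eta=\sup_{[\alpha,\beta]}1/|\Theta|<1$,

$$
\|\operatorname{Err}(f)\|\le8\,|f'(\omega)|\,\|B\|\|C\|\,\frac{\eta}{1-\eta}.\tag{5}
$$

Later work improves the convergence of traces for symmetric matrices [5] and proves bounds like (3) for Fréchet derivatives [9]. Jin [8] and Lorist and Schwenninger [10] have proved Crouzeix's conjecture:

$$
\|f(M)\|\le2\|f\|_E\qquad\text{if }W(M)\subset E.\tag{6}
$$

This does not extend (2) to non-Hermitian data, because $X(f)$ is then no longer a difference of two matrix functions.

## 2. New results

**Theorem 1.** There is an absolute constant $c_0$ such that, for all $A,B,C,E,f$, all $m$ and all poles,

$$
\|\operatorname{Err}(f)\|\le c_0\sum_{k\ge1}k^3\,\varepsilon_k(f).\tag{7}
$$

If $E$ is a disc, then

$$
\|\operatorname{Err}(f)\|\le144\sum_{k\ge1}\varepsilon_k(f).\tag{8}
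$$

The poles may be arbitrarily close to $E$, and in (7) the set $E$ may be thin or have corners. The terms with $k\ge2$ cost little:

**Corollary 2.** Let $f$ be holomorphic on and inside a contour $\Gamma$ surrounding $E$. Let

$$
\rho=\max_\Gamma\frac1{|\Theta|},\qquad N\ge\frac3{2\pi}\int_\Gamma\frac{|f(t)|\,|dt|}{\operatorname{dist}(t,E)}.
$$

If $0<\varepsilon\le N$ and $\varepsilon_1(f)\le\varepsilon$, then, with an absolute constant $c_1$,

$$
\|\operatorname{Err}(f)\|\le c_1\,\varepsilon\left(1+\frac{\log(eN/\varepsilon)}{\log(1/\rho)}\right)^4.\tag{9}
$$

In particular, suppose that the poles lie in a compact set $Z\subset\Omega$ (which may contain $\infty$), and that $\varepsilon_1(f)\le K\sigma^m$ with $0<\sigma<1$. Then $\|\operatorname{Err}(f)\|\le K'\sigma^m$, where $K'$ depends only on $E,f,Z,K,\sigma$.

So geometric rates of scalar approximation transfer to the non-Hermitian method without any factor that grows with $m$.

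**Theorem 3.** Let $E$ and $f$ be as in (4).

(a) For all poles with $\eta<1/3$,

$$
\|\operatorname{Err}(f)\|\le12\,f(\omega)\,\frac{\eta}{1-3\eta}.
$$

(b) Let $\eta_m^*$ be the infimum of $\eta$ over all choices of $m$ poles. For every $m$ there are $m$ poles in $[\alpha,\beta]$, independent of $A,B,C$, for which

$$
\|\operatorname{Err}(f)\|\le K\,f(\omega)\,(\eta_m^*)^2 .
$$

Here $K$ depends only on $E,\alpha,\beta$.

No choice of poles makes (5) decay faster than $\eta_m^*$, so (b) doubles its exponential rate. Part (a) improves (5) for large updates. For $f(z)=z^{-1/2}$ the old prefactor is $\|B\|\|C\|/(3\omega)$ times the new one.

**Theorem 4.** There are a real $3\times3$ matrix $A$, a real rank-one update $D$, a disc $E$ and a constant $c>0$ with the following property. For $m=2$ and $\xi_1=\xi_2=\infty$, there are $f_k\in\mathcal R_k$ with

$$
\|f_k\|_E=1,\qquad\|\operatorname{Err}(f_k)\|\ge ck-4\qquad(k\ge1).
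$$

Consequently, any bound $\|\operatorname{Err}(f)\|\le\sum_j\gamma_j\varepsilon_j(f)$ with $\gamma_j\geq0$ must satisfy $\gamma_1+\dots+\gamma_{k-1}\ge ck-4$.

Thus (2) is false for non-Hermitian data, whatever the constant, and the weights in (8) have the optimal order.

The proof of Theorem 1 uses two properties of $X$. Multiplying block triangular matrices gives the Leibniz rule

$$
X(fg)=f(G)X(g)+X(f)g(H),\tag{10}
$$

where $W(G),W(H)\subset E$. By (1) and (6),

$$
X(r)=U^*\big(r(\tilde A)-r(A)\big)V,\qquad\|X(r)\|\le4\|r\|_E\qquad(r\in\mathcal R_1).\tag{11}
$$

The main task is to build every function in $\mathcal R_k$ from functions in $\mathcal R_1$, with norms controlled independently of $E$, $m$ and the poles. For (7), the constant $1+\sqrt2$ of [6] would do as well as the constant 2 in (6).

We write $\lesssim$ for inequality up to an absolute constant.

## 3. Four lemmas on rational functions

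In this section $\theta$ is any nonconstant finite Blaschke product and $\Theta=\theta\circ\phi$. Let $\mathcal P(\theta)$ be the space of rational functions whose poles on the sphere, counted with multiplicity, are among those of $\theta$. Define $\mathcal R(\theta)$ in the same way from the poles of $\Theta$. For the Blaschke product of Section 1, $\mathcal R_k=\mathcal R(\theta^k)$.

By the maximum principle,

$$
r\in\mathcal R(\theta)\ \Longrightarrow\ (r\circ\psi)/\theta\text{ is holomorphic in }\mathbb D_e\text{ and bounded by }\|r\|_E.\tag{12}
$$

Write $g^\#(w)=\overline{g(1/\bar w)}$, so that $\theta^\#=1/\theta$. Put $L=10^4$.

The first lemma is the key step. For $\theta=w^m$ it follows from de la Vallée Poussin means. For general poles we use duality. Separating two level sets of $|\theta|$ is an idea familiar from proofs of the corona theorem.

**Lemma 5.** Let $u$ be holomorphic in $\mathbb D_e$ with $|u|\le1$. There is $h\in\mathcal P(\theta^2)$ such that $\|h\|_{\mathbb T}\le L$ and $(h-u\theta^2)/\theta$ is holomorphic in $\mathbb D_e$.

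*Proof.* Integrals over $\mathbb T$ are taken with normalized arc length. We first show that, for all polynomials $x,y$ vanishing at $0$,

$$
\operatorname{Re}\int_{\mathbb T}u^\#x\bar\theta\le L\int_{\mathbb T}\big|x+\overline{\theta y}\big|.\tag{13}
$$

At points of $\mathbb D$ where $\theta\ne0$, let $\tau$ be a local cube root of $\theta$, and set

$$
S=\big|\tau x+\overline{\tau^2y}\big|+\big|\tau^2x+\overline{\tau y}\big|.
$$

Changing the branch multiplies each expression inside the moduli by a cube root of unity, so $S$ is well defined. It is subharmonic, being locally a sum of moduli of harmonic functions. On $\mathbb T$ it equals $2|x+\overline{\theta y}|$. With $t=|\theta|^{1/3}$ and $J=|x|+|y|$, the triangle inequality gives

$$
(t-t^2)J\le S\le(t+t^2)J.
$$

Put

$$
\Psi_0=1200\,J,\qquad\Psi_1=5000\,S-\operatorname{Re}(u^\#x/\theta).
$$

The function $\Psi_0$ is subharmonic in $\mathbb D$, and $\Psi_1$ is subharmonic where $\theta\ne0$. We have $|u^\#x/\theta|\le J/t^3$ and

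$$
5000\left(\tfrac16+\tfrac1{36}\right)+216<1200<5000\left(\tfrac12-\tfrac14\right)-8.
$$

Hence $\Psi_1\le\Psi_0$ near $\{t=1/6\}$, and $\Psi_1\ge\Psi_0$ near $\{t=1/2\}$. It follows that

$$
\Psi=\begin{cases}\Psi_0,&t\le1/6,\\ \max(\Psi_0,\Psi_1),&1/6<t<1/2,\\ \Psi_1,&t\ge1/2\end{cases}
$$

is bounded and subharmonic in $\mathbb D$. Since $x(0)=y(0)=0$, we have $\Psi(0)=0$. The mean value inequality and dominated convergence give $0\le\int_{\mathbb T}\Psi_1$, which is (13).

The functions $x+\overline{\theta y}$ form a complex subspace of $L^1(\mathbb T)$, and each determines $x$ as its positive-frequency part. By (13), the functional $x+\overline{\theta y}\mapsto\int u^\#x\bar\theta$ has norm at most $L$. By the Hahn–Banach theorem there is $T\in L^\infty(\mathbb T)$ with $\|T\|_\infty\le L$ and

$$
\int(T-u^\#\bar\theta)x=0,\qquad\int T\,\overline{\theta y}=0
$$

for all such $x,y$. Therefore $g=T-u^\#\bar\theta$ and $h=\theta\bar T$ belong to $H^\infty$.

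Almost everywhere on $\mathbb T$ we have $h=u\theta^2+g^\#\theta$. The right side is meromorphic in $\mathbb D_e$ and bounded near $\mathbb T$, so it continues $h$ across $\mathbb T$. Thus $h\in\mathcal P(\theta^2)$ and $(h-u\theta^2)/\theta=g^\#$. ∎

The next lemma is the classical Blaschke–Potapov factorization [13].

**Lemma 6.** Let $h\in\mathcal P(\theta^k)$ with $\|h\|_{\mathbb T}\le1$. Then $h$ is the $(1,1)$ entry of a product $\Phi_1\cdots\Phi_k$ of $2\times2$ matrix functions that have entries in $\mathcal P(\theta)$ and are unitary on $\mathbb T$.

*Proof.* After clearing denominators, the Fejér–Riesz theorem gives $g\in\mathcal P(\theta^k)$ with $|h|^2+|g|^2=1$ on $\mathbb T$. The function

$$
\Phi=\begin{bmatrix}h&-\theta^kg^\#\\ g&\theta^kh^\#\end{bmatrix}
$$

is holomorphic on $\overline{\mathbb D}$, unitary on $\mathbb T$, and has determinant $\theta^k$.

Let $a$ be a zero of the determinant and $\beta_a$ its Blaschke factor. Choose a rank-one orthogonal projection $P$ with $P\Phi(a)=0$. Then $(I-P+\beta_aP)^{-1}\Phi$ is holomorphic on $\overline{\mathbb D}$ and unitary on $\mathbb T$, with determinant $\theta^k/\beta_a$.

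Remove all zeros in this way, in $k$ groups, each consisting of the zeros of $\theta$. The product of the factors in each group has entries in $\mathcal P(\theta)$. What remains is contractive in $\mathbb D$ together with its inverse. It is therefore a constant unitary matrix, which we absorb into $\Phi_k$. ∎

We pass from the disc to $E$ by the modified Faber transform, as in [4]. For $h$ holomorphic near $\overline{\mathbb D}$ and $s>1$ close to 1, set

$$
\mathcal Fh(z)=h(0)+\frac1{2\pi i}\int_{|w|=s}\frac{h(w)\psi'(w)}{\psi(w)-z}\,dw
$$

for $z$ inside the curve $\psi(s\mathbb T)$. The following facts are standard.

**Lemma 7.**

(a) For each $z\in E$ there is a probability measure $\pi_z$ on $\mathbb T$ with $\mathcal Fh(z)=2\int h\,d\pi_z$. In particular, $\|\mathcal Fh\|_E\le2\|h\|_{\mathbb T}$.

(b) The function $\mathcal Fh-h\circ\phi$ extends holomorphically to $\Omega$. In particular, $\mathcal F$ maps $\mathcal P(\theta)$ into $\mathcal R(\theta)$.

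*Proof.* Since $E$ is starlike about $z$, the function $w\psi'(w)/(\psi(w)-z)$ has positive real part in $\mathbb D_e$. It equals 1 at infinity. By Herglotz's theorem it equals $\int\frac{w+\zeta}{w-\zeta}\,d\pi_z(\zeta)$ for a probability measure $\pi_z$. The residue theorem now gives (a).

For (b), take $z\in\Omega$ near $E$ and shrink the contour past $\phi(z)$. The residue is $h(\phi(z))$, and the remaining integral is holomorphic in $z$ outside the smaller curve. ∎

The last lemma is a rational analogue of the classical estimates for node polynomials at Fejér points of convex sets.

**Lemma 8.** For $|\lambda|<1$ there is $b\in\mathcal R(\theta)$ such that $b/(1-\lambda\Theta)$ is holomorphic and zero-free in $\Omega$, and

$$
(1-|\lambda|)^2\le|b|\le4,\qquad|1-b|\le3|\lambda|\qquad\text{on }E.
$$

*Proof.* Let $b=\exp\mathcal F[\log(1-\lambda\theta)]$. By Lemma 7(b), $b$ continues to $\Omega$ as $(1-\lambda\Theta)e^g$ with $g$ holomorphic in $\Omega$. Hence $b\in\mathcal R(\theta)$.

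The map $\zeta\mapsto\log(1-\zeta)$ sends the disc $|\zeta|\le|\lambda|$ onto a convex set. By Lemma 7(a), each value $b(z)$ with $z\in E$ therefore equals $(1-\zeta)^2$ for some $|\zeta|\le|\lambda|$. The estimates follow. ∎

## 4. A Bernstein inequality for $X$

From now on $\theta$ is the Blaschke product of Section 1.

**Proposition 9.** For $r\in\mathcal R_k$ we have $\|X(r)\|\lesssim k^4\|r\|_E$. If $E$ is a disc, then $\|X(r)\|\le16k\|r\|_E$.

*Proof.* Assume $\|r\|_E\le1$.

**The disc.** Here $\phi$ is affine, so Lemma 6 writes $r$ as the $(1,1)$ entry of $\Phi_1\cdots\Phi_k$, where each $\Phi_j$ has entries in $\mathcal R_1$ and is contractive on $E$. Apply $X$ and the functional calculus entrywise. By (10),

$$
X(\Phi_1\cdots\Phi_k)=\sum_{j=1}^k(\Phi_1\cdots\Phi_{j-1})(G)\;X(\Phi_j)\;(\Phi_{j+1}\cdots\Phi_k)(H).
$$

A matrix of numerical radius at most 1 is similar to a contraction, with condition number at most 2 [11]. By von Neumann's inequality, (6) therefore holds for matrix-valued functions on a disc. So the outer factors have norm at most 2, and the identity in (11) gives $\|X(\Phi_j)\|\le4$. The sum has norm at most $16k$.

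We now let $E$ be arbitrary.

**Step 1: the case $k=2$.** By (12), Lemma 5 applies to $u=(r\circ\psi)/\theta^2$. It gives $h\in\mathcal P(\theta^2)$ with $\|h\|_{\mathbb T}\le L$ such that $(h-r\circ\psi)/\theta$ is holomorphic in $\mathbb D_e$. By Lemma 6,

$$
h=L(a_1a_2+a_3a_4),\qquad a_i\in\mathcal P(\theta),\quad\|a_i\|_{\mathbb T}\le1.
$$

Put $s_i=\mathcal Fa_i\in\mathcal R_1$, so that $\|s_i\|_E\le2$, and let

$$
s_0=r-L(s_1s_2+s_3s_4).
$$

The functions $s_i\circ\psi-a_i$ and $a_i/\theta$ are holomorphic in $\mathbb D_e$. Hence so are the functions $\big((s_is_j)\circ\psi-a_ia_j\big)/\theta$, and therefore so is $(s_0\circ\psi)/\theta$. Thus $s_0\in\mathcal R_1$, and $\|s_0\|_E\le1+8L$. Now (6), (10) and (11) give

$$
\|X(r)\|\lesssim\|r\|_E\qquad(r\in\mathcal R_2).\tag{14}
$$

**Step 2: poles on a level set.** Let $\lambda$ range over the $k$ roots of $\lambda^k=1/2$. Then $1-|\lambda|\ge1/(2k)$. Define the Blaschke products

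$$
\theta_*=\frac{\theta^k-1/2}{1-\theta^k/2},\qquad\theta_\lambda=\frac{\theta-\bar\lambda}{1-\lambda\theta}.
$$

We claim that

$$
\|X(g)\|\lesssim k^4\|g\|_E\qquad(g\in\mathcal R(\theta_*)).\tag{15}
$$

The sets $Z_\lambda=\{\theta=1/\lambda\}\subset\mathbb D_e$ are pairwise disjoint and contain no pole of $\theta$. Their union is the pole set of $\theta_*$. Fix $\lambda$, and write $\equiv$ for equality up to a function holomorphic near $Z_\lambda$. Expansion in the variable $\theta$ at $1/\lambda$ gives

$$
\theta_*\equiv\frac{3}{2k(1-\lambda\theta)},\qquad
(1-\lambda\theta)\theta_\lambda^2\equiv\frac{(1-|\lambda|^2)^2}{\lambda^2(1-\lambda\theta)},\qquad
(1-\lambda\theta)\theta_\lambda\equiv0.\tag{16}
$$

These relations also hold at multiple zeros of $1-\lambda\theta$.

Let $\|g\|_E\le1$ and $u=(g\circ\psi)/\theta_*$. By (12), we may apply Lemma 5 to $u$ and $\theta_\lambda$. Call the resulting function $h_\lambda\in\mathcal P(\theta_\lambda^2)$, and put

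$$
v_\lambda=\frac{3\lambda^2}{2k(1-|\lambda|^2)^2}\,(1-\lambda\theta)\,h_\lambda\in\mathcal P(\theta\theta_\lambda).
$$

Then $\|v_\lambda\|_{\mathbb T}\le12Lk$, and (16) gives $v_\lambda\equiv u\theta_*=g\circ\psi$.

Let $g_\lambda=\mathcal Fv_\lambda\in\mathcal R(\theta\theta_\lambda)$. By Lemma 7, $\|g_\lambda\|_E\lesssim k$, and $g-g_\lambda$ has no pole in $\psi(Z_\lambda)$. Consequently

$$
g_0=g-\sum_\lambda g_\lambda\in\mathcal R_1,\qquad\|X(g_0)\|\le4\|g_0\|_E\lesssim k^2.
$$

Let $b_\lambda\in\mathcal R_1$ be the function of Lemma 8. Its zeros cancel the poles of $g_\lambda$ in $\psi(Z_\lambda)$, so $g_\lambda b_\lambda\in\mathcal R_2$. By (10),

$$
X(g_\lambda)=\big[X(g_\lambda b_\lambda)-g_\lambda(G)X(b_\lambda)\big]\,b_\lambda(H)^{-1}.
$$

The bracket has norm $\lesssim k$ by (6), (11) and (14). Also $\|b_\lambda(H)^{-1}\|\le2(1-|\lambda|)^{-2}\le8k^2$. Thus $\|X(g_\lambda)\|\lesssim k^3$, and summing over $\lambda$ proves (15).

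**Step 3: general $r\in\mathcal R_k$.** Apply Lemma 8 to $\theta^k$ with parameter $1/2$. The resulting function $b$ satisfies $1/4\le|b|\le4$ on $E$, and has exactly the zeros and poles of $1-\Theta^k/2$. Hence $1/b$ and $r/b$ belong to $\mathcal R(\theta_*)$ and are bounded by 4 on $E$. By (10),

$$
X(r)=\big[X(r/b)-r(G)X(1/b)\big]\,b(H).
$$

Now (6) and (15) finish the proof. ∎

## 5. Proofs of Theorem 1 and Corollary 2

For finite $t\in\Omega$, write $\kappa_t(z)=1/(z-t)$. We first note the Walsh-type estimate

$$
\varepsilon_k(\kappa_t)\le\frac{3\,|\Theta(t)|^{-k}}{\operatorname{dist}(t,E)}.\tag{17}
$$

If $t$ is a pole, then $\kappa_t\in\mathcal R_k$. Otherwise apply Lemma 8 to $\theta^k$ with $\lambda=\Theta(t)^{-k}$. Since $b(t)=0$, the function $\kappa_tb$ lies in $\mathcal R_k$, and it gives (17).

Because $\varepsilon_k$ is a seminorm, Cauchy's formula and (17) yield

$$
\varepsilon_k(f)\le N\rho^k,\tag{18}
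$$

with $N$ and $\rho<1$ as in Corollary 2.

*Proof of Theorem 1.* Let $r_k\in\mathcal R_k$ be best approximants of $f$. By (12) and (18),

$$
|r_{k+1}-r_k|\le2N\rho^k|\Theta|^{k+1}\quad\text{in }\Omega.
$$

So $r_k$ converges uniformly on a neighbourhood of $E$. By the identity theorem the limit is $f$ near $E$, and hence $\operatorname{Err}(r_k)\to\operatorname{Err}(f)$.

We sum dyadically, as in Peller's estimates for operator Lipschitz functions [12]. Since $\operatorname{Err}(r_1)=0$,

$$
\operatorname{Err}(f)=\sum_{j\ge0}\operatorname{Err}(r_{2^{j+1}}-r_{2^j}).
$$

The $j$th difference lies in $\mathcal R_{2^{j+1}}$ and has norm at most $2\varepsilon_{2^j}(f)$ on $E$. Moreover, $\|\operatorname{Err}(r)\|\le4\|r\|_E+\|X(r)\|$. Proposition 9 and the monotonicity of $\varepsilon_k$ give

$$
\|\operatorname{Err}(f)\|\lesssim\sum_{j\ge0}2^{4j}\varepsilon_{2^j}(f)\lesssim\sum_{k\ge1}k^3\varepsilon_k(f).
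$$

For a disc, $\|\operatorname{Err}(r)\|\le18k\|r\|_E$ when $r\in\mathcal R_k$ and $k\ge2$. Thus

$$
\|\operatorname{Err}(f)\|\le72\sum_{j\ge0}2^j\varepsilon_{2^j}(f)\le144\sum_{k\ge1}\varepsilon_k(f).\qquad∎
$$

*Proof of Corollary 2.* Put $a=\log(1/\rho)$ and $k_0=\log(N/\varepsilon)/a$. By (18),

$$
\varepsilon_k(f)\le\min(\varepsilon,N\rho^k)=\varepsilon\min\big(1,e^{-a(k-k_0)}\big).\tag{19}
$$

Therefore $\sum_kk^3\varepsilon_k(f)\lesssim\varepsilon(1+k_0+1/a)^4$, and (7) gives (9).

If the poles lie in $Z$, compactness gives $\rho\le\rho_0^m$ for some $\rho_0<1$ depending only on $E,\Gamma,Z$. Take $N\ge K$ and $\varepsilon=K\sigma^m$. The quotient in (9) is then bounded independently of $m$. ∎

## 6. Markov functions: proof of Theorem 3

We use [1, Theorem 3.4], in the form quoted in the proof of [2, Theorem 4.10]. There is $R\in\mathcal R_1$ such that

$$
\|R\|_E\le2,\qquad\|R(M)\|\le2\ \text{ if }W(M)\subset E,\qquad|R|\ge|\Theta|-1\ \text{ in }\Omega.\tag{20}
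$$

For $t\in[\alpha,\beta]$, symmetry and convexity give $\operatorname{dist}(t,E)=\omega-t$.

### Part (a)

Fix $t\in[\alpha,\beta]$, and put $d=\omega-t$ and $\sigma=2\eta/(1-\eta)<1$. If $t$ is a pole, then $\operatorname{Err}(\kappa_t)=0$. Otherwise let $s=R/R(t)$, and write $\kappa_t=a+g$ with

$$
a=\kappa_t(1-s)\in\mathcal R_1,\qquad g=\kappa_ts.
$$

If $W(M)\subset E$, then $\|s(M)\|\le\sigma$ and $\|\kappa_t(M)\|\le1/d$. The identity in (11) therefore gives $\|X(s)\|\le2\sigma$ and $\|X(a)\|\le2(1+\sigma)/d$. By (10),

$$
X(g)=\kappa_t(G)X(s)+\big(X(a)+X(g)\big)s(H).
$$

Hence $(1-\sigma)\|X(g)\|\le2\sigma(2+\sigma)/d$. Since $\operatorname{Err}(a)=0$,

$$
\|\operatorname{Err}(\kappa_t)\|\le\frac{2\sigma}d+\|X(g)\|\le\frac{6\sigma}{(1-\sigma)d}=\frac{12\eta}{(1-3\eta)(\omega-t)}.
$$

Integrating against $\mu$ proves (a).

### Part (b)

First, $\eta_m^*\ge e^{-\gamma m}$ for some $\gamma$ depending only on $E,\alpha,\beta$. Indeed, $\log|\Theta|$ is a sum of $m$ Green functions of $\Omega$. The mean of a Green function over a fixed bounded subinterval of $[\alpha,\beta]$ is bounded uniformly in its pole.

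Choose $m$ auxiliary poles whose convergence factor $\eta_0$ is at most $2\eta_m^*$. We construct $m$ poles in $[\alpha,\beta]$ for which

$$
\varepsilon_1(f)\le32\,\eta_0^2\,f(\omega).\tag{21}
$$

This scalar step is the classical multipoint Padé construction; compare [7]. If $\eta_0>1/4$, any poles will do, because $\|f\|_E=f(\omega)$. If $\mu$ has at most $m$ support points, include them among the poles. We may exclude both cases.

Let $R=p/q_0$ be the function (20) for the auxiliary poles. By (20), it has degree exactly $m$, and $|R|\ge1/\eta_0-1$ on $[\alpha,\beta]$. So $p$ has no zero there, and $\deg p=m$ if $\alpha=-\infty$. Put

$$
\hat R(z)=R(z)\overline{R(\bar z)},\qquad P(z)=p(z)\overline{p(\bar z)}.
$$

For $z\in E$ and $t\in[\alpha,\beta]$,

$$
|\hat R(z)/\hat R(t)|\le\delta:=4\eta_0^2/(1-\eta_0)^2<1/2.
$$

The positive measure $d\mu/P$ has finite moments up to order $2m-1$. Its Gauss rule gives a positive measure $\nu$, supported at $m$ points of $[\alpha,\beta]$, that agrees with $\mu$ on $\Pi_{2m-1}/P$. Take these points as the poles of the method, and let $r=\int\kappa_t\,d\nu(t)\in\mathcal R_1$.

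For $z\in E$, the function $t\mapsto\big(1-\hat R(z)/\hat R(t)\big)/(z-t)$ belongs to $\Pi_{2m-1}/P$. Therefore

$$
f(z)-r(z)=\int\frac{\hat R(z)}{\hat R(t)}\,\frac{d(\mu-\nu)(t)}{z-t},
\qquad\|f-r\|_E\le\delta\big(f(\omega)+r(\omega)\big).
$$

Since $r(\omega)\le f(\omega)+\|f-r\|_E$, we obtain $\|f-r\|_E\le4\delta f(\omega)$. This proves (21).

The closure of $[\alpha,\beta]$ on the sphere is compact in $\Omega$. Hence, for any poles in $[\alpha,\beta]$, we have $1/|\Theta|\le\rho_0^m$ on that interval, where $\rho_0<1$ depends only on $E,\alpha,\beta$. By (17),

$$
\varepsilon_k(f)\le3f(\omega)\rho_0^{km}.
$$

So (19), and with it (9), holds with $N=32f(\omega)$, $\varepsilon=N\eta_0^2$ and $\rho=\rho_0^m$. The quotient in (9) is at most $(1+2\gamma)/\log(1/\rho_0)$. Since $\eta_0\le2\eta_m^*$, this proves (b). ∎

## 7. The tail is necessary: proof of Theorem 4

Take $B=11\,(1,-1,4)^T$, $C=(1,1,1)^T$ and

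$$
A=\begin{bmatrix}0&-100&-25\\100&11&-78\\25&45&228\end{bmatrix},\qquad
\tilde A=A+BC^*=\begin{bmatrix}11&-89&-14\\89&0&-89\\69&89&272\end{bmatrix}.
$$

The Hermitian part of $A$ is positive semidefinite with kernel $\mathbb Ce_1$. Let $v$ be a unit vector, and let $v'$ be its component orthogonal to $e_1$. Then $\operatorname{Re}v^*Av\ge c'\|v'\|^2$ for some $c'>0$. Since $A_{11}=0$, also $|v^*Av|\le3\|A\|\|v'\|$. The same statements hold for $\tilde A$, with $e_2$ in place of $e_1$. Hence, for large $\varrho$, both numerical ranges lie in the disc

$$
E=\{|z|^2\le2\varrho\operatorname{Re}z\}=\{|z-\varrho|\le\varrho\}.
$$

We have $AB=11\cdot223\,(0,-1,4)^T$ and $A^*C=(125,-44,125)^T$. So we may take

$$
U=\big[\,e_1,\ (0,-1,4)^T/\sqrt{17}\,\big],\qquad V=\big[\,e_2,\ (1,0,1)^T/\sqrt2\,\big].
$$

The first row of $G$ and the first column of $H$ vanish, and $(U^*DV)_{11}=11$. The formula

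$$
X(f)=\frac1{2\pi i}\oint f(z)(zI-G)^{-1}U^*DV(zI-H)^{-1}\,dz
$$

therefore gives $X(f)_{11}=11f'(0)$.

Let $f_k(z)=(1-z/\varrho)^{2k}\in\mathcal R_k$. Then $\|f_k\|_E=1$ and, by (6),

$$
\|\operatorname{Err}(f_k)\|\ge\|X(f_k)\|-4\ge22k/\varrho-4.
$$

Finally, $\varepsilon_j(f_k)\le1$ for $j<k$ and $\varepsilon_j(f_k)=0$ for $j\ge k$. This gives the assertion about the weights. ∎

## 8. Remarks

1. The constants $c_0$, $c_1$ and $K$ produced by these proofs are large, and I have not optimized them. For small updates, (3) and (5) can be the better bounds.

2. The weights in (8) have optimal order. I do not know whether $k^3$ in (7) can be replaced by 1 for all convex sets.

3. Exactness persists when the two spaces are enlarged [5, Remark 1]. If both are replaced by their sum, $X(f)$ becomes a difference of two matrix functions, and (6) gives the bound $8\varepsilon_1(f)$. That is a different method, with spaces of up to twice the dimension. Theorem 4 shows that no such bound holds for the method of [2].
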